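\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\sL}{\mathscr L}
\newcommand{\fp}{\mathfrak p}

\begin{document}
\title[A uniform classification of MRD codes with maximum idealisers]{A uniform classification of MRD codes\\ with maximum idealisers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The left and right idealisers of an $\F_q$-linear maximum rank-distance (MRD) code in $\F_q^{n\times n}$ are fields of order at most $q^n$. Csajb\'ok, Marino, Polverino and Zhou classified the codes attaining this bound on both sides for $n\le 9$. We prove that, for every $q$, such a code of size $q^{nk}$ is equivalent to a generalized Gabidulin code whenever $n>(h-1)^3$, where $h=\min\{k,n-k\}$. This answers a question of those authors. It also completes the classification for $h=3$, where the bound is sharp. For arbitrary $k$ we extend the classification to $n\le 12$, apart from one code with $n=11$ which, together with its adjoint and their duals, is left undecided. The main tool is a construction of linearized polynomials with large kernel from plane curves with a point of high multiplicity.
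\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A \emph{rank-distance code} is a subset of $\F_q^{n\times n}$ with the metric $d(A,B)=\mathrm{rank}(A-B)$. All codes in this paper are $\F_q$-linear. A code of minimum distance $n-k+1$ has at most $q^{nk}$ elements \cite{Del}, and it is a \emph{maximum rank-distance} (MRD) code if equality holds. Two codes are \emph{equivalent} if one is carried to the other by a map $M\mapsto AM^\rho B$ with $A,B$ invertible and $\rho\in\mathrm{Aut}(\F_q)$. The \emph{adjoint} $\cC^\top$ of a code $\cC$ is obtained by transposition, and its \emph{Delsarte dual} $\cC^\perp$ is its orthogonal complement for the trace form. Both operations preserve the MRD property.

The \emph{left} and \emph{right idealisers} of $\cC$ are the algebras $\{A\colon A\cC\subseteq\cC\}$ and $\{B\colon \cC B\subseteq \cC\}$. For an MRD code with $k<n$ they are fields of order at most $q^n$ \cite{LTZ}. We say that $\cC$ has \emph{maximum idealisers} if both are isomorphic to $\F_{q^n}$. The generalized Gabidulin codes \cite{Del,Gab,KG} have this property.

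Identify matrices with $q$-polynomials over $\F_{q^n}$. Csajb\'ok, Marino, Polverino and Zhou \cite[Theorem 2.2]{CMPZ} showed that every code with maximum idealisers is equivalent to
\[\cC_T:=\Big\{\sum_{t\in T}a_tX^{q^t}\colon a_t\in\F_{q^n}\Big\}\]
for some $T\subseteq\Z_n$. Their main theorem determines the MRD codes of this form for $n\le9$. Up to equivalence, adjoint and dual, the only ones besides the generalized Gabidulin codes are $\cC_{\{0,1,3\}}$ for $n=7$, $q$ odd, and for $n=8$, $q\equiv1\pmod 3$. They asked \cite[Question 4.6]{CMPZ} whether $T$ must be an arithmetic progression in $\Z_n$ once $n$ exceeds a constant depending only on $|T|$.

The strongest general result known to us is due to Bartoli and Zhou \cite{BZ}, who call $T$ a \emph{Moore exponent set} if $\cC_T$ is MRD. Let $T\subseteq\{0,\dots,j\}$ be a set of integers which is not an arithmetic progression. They prove that $\cC_T$ is not MRD if $|T|=3$ and $n>4j+2$, or if $q>5$ and $n$ exceeds roughly $13j/3$; they also cover most such $T$ for $q\le5$. See \cite{NPZZ} for applications to linear sets and \cite{BZZ} for an extension to other codes. These results use point counts on varieties of degree about $q^j$. They give no information when the exponents are spread around $\Z_n$, and they leave the question above open even for $|T|=3$.

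We prove the following result, which has no hypothesis on $q$ or on the position of the exponents.

\begin{theorem}\label{thm:main}
Let $\cC$ be an $\F_q$-linear MRD code in $\F_q^{n\times n}$ with maximum idealisers. Write $|\cC|=q^{nk}$ and $h=\min\{k,n-k\}$.
\begin{itemize}
\item If $n>(h-1)^3$, then $\cC$ is equivalent to a generalized Gabidulin code.
\item If $n=10$ or $n=12$, then $\cC$ is equivalent to a generalized Gabidulin code.
\item If $n=11$, then $\cC$ is equivalent to a generalized Gabidulin code or, up to the adjoint and Delsarte dual operations, to $\cC_{\{1,3,4,5,9\}}$.
\end{itemize}
\end{theorem}

The first part answers \cite[Question 4.6]{CMPZ} affirmatively, with the constant $(k-1)^3$. The example with $n=8$ shows that the bound cannot be lowered for $h=3$. Combining it with the results of \cite{CMPZ} for $n\le8$ gives a complete list in this case.

\begin{corollary}\label{cor:h3}
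For all $q$ and $n$, the MRD codes with maximum idealisers and $h\le3$ are, up to equivalence, adjoint and dual, the generalized Gabidulin codes and the codes $\cC_{\{0,1,3\}}$ with $n=7$, $q$ odd, or $n=8$, $q\equiv1\pmod3$.
\end{corollary}

Theorem \ref{thm:main} is not a classification for all parameters. In particular, we do not decide whether $\cC_{\{1,3,4,5,9\}}$ is ever MRD for $n=11$. Also, when $j$ is small compared with $k^3$, the results of \cite{BZ} apply to values of $n$ that we do not reach.

Our proofs do not count points. We show that a plane curve over $\F_q$ with a suitable Newton polygon and a point of multiplicity $\mu$ produces a $q$-polynomial with prescribed exponents and at least $q^\mu$ roots. Such curves can be found by linear algebra over any $\F_q$. The idea of recovering an operator from its characteristic curve and a divisor class is classical. We have adapted it from the theory of Drinfeld modules over finite fields \cite{Dri}, determinantal representations \cite{Bea} and spectral curves of dimer models \cite{KO}. Reduced norms of skew polynomials in one variable, and Drinfeld modules, have been used to construct MRD codes in \cite{She,MP}.

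The paper is arranged as follows. Section \ref{sec:pre} develops the link between $q$-polynomials and plane curves. Section \ref{sec:tri} applies it to trinomials. Section \ref{sec:class} proves Theorem \ref{thm:main}; its combinatorial part uses the solution of Graham's greatest common divisor problem by Balasubramanian and Soundararajan \cite{BS}. Section \ref{sec:further} contains some consequences and open problems.

\section{Linearized polynomials and plane curves}\label{sec:pre}

\subsection{Codes spanned by monomials}
Let $\sL$ be the ring of $q$-polynomials over $\F_{q^n}$ modulo $X^{q^n}-X$, under composition. It is the ring of $\F_q$-linear endomorphisms of $\F_{q^n}$. Write $\sigma$ for the map $x\mapsto x^q$. For a non-empty $T\subseteq\Z_n$ put
\[\kappa(T)=\kappa_{q,n}(T):=\max\{\dim_{\F_q}\ker f\colon 0\ne f\in\cC_T\}.\]
Any $|T|-1$ roots can be prescribed, so $\kappa(T)\ge|T|-1$. The code $\cC_T$ is MRD exactly when equality holds. We have $\kappa(T+c)=\kappa(T)$, $\cC_T^\top=\cC_{-T}$ and $\cC_T^\perp=\cC_{\Z_n\setminus T}$.

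The sets $uT+c$, with $u$ a unit of $\Z_n$, are called \emph{similar} to $T$. A \emph{progression} is a set similar to $\{0,1,\dots,k-1\}$. The complement of a progression is a progression, and the code of a progression is equivalent to a generalized Gabidulin code. We do not assume that $\kappa$ is invariant under similarity.

Part (b) of the next lemma extends \cite[Proposition 3.1]{CMPZ}. The same condition is known for minors of Fourier matrices \cite{ACM}.

\begin{lemma}\label{le:subfield}
Let $d$ be a divisor of $n$.
\begin{enumerate}
\item[(a)] If $T'\subseteq\Z_{n/d}$, then $\kappa_{q,n}(c+dT')\ge d\,\kappa_{q^d,n/d}(T')$. In particular $\kappa(\{t,t'\})\ge\gcd(t-t',n)$ for $t\neq t'$.
\item[(b)] If $\cC_T$ is MRD and $|T|=k<n$, then every residue class modulo $d$ contains $\lfloor k/d\rfloor$ or $\lceil k/d\rceil$ elements of $T$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) holds because a $q^d$-polynomial is also a $q$-polynomial. If a class contains $m$ elements of $T$, then (a) gives $d(m-1)\le k-1$, so $m\le\lceil k/d\rceil$. The same inequality for $\cC_T^\perp$ gives $m\ge\lfloor k/d\rfloor$.
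\end{proof}

\subsection{Links with Newton polygons}
Fix $a,b\in\Z_n$ which together generate $\Z_n$, and integers $r\ge1$, $s\ge0$. Define
\[\phi\colon\Z^2\to\Z_n,\quad\phi(i,j)=ai+bj,\qquad\Lambda=\ker\phi,\]
and let $\Delta$ be the convex hull of $(0,0),(r,0),(s,1),(0,1)$. We assume that $\phi$ is injective on $\Delta\cap\Z^2$. Its image is the set of $r+s+2$ exponents
\[S=\{0,a,\dots,ra\}\cup\{b,b+a,\dots,b+sa\}.\]

The group algebra $\F_q[\Lambda]$, with monomials $Z^\lambda$, is a ring of Laurent polynomials in two variables. Let $P=\sum c_\lambda Z^\lambda\in\F_q[\Lambda]$ have Newton polygon $n\Delta$. Denote by $\mu(P)$ the multiplicity of the curve $P=0$ at the point $\mathbf 1$ where all the $Z^\lambda$ equal $1$.

Let $E$ be a side of $n\Delta$, and let $\lambda_0,\dots,\lambda_d$ be the points of $\Lambda$ on it, in order. We call $d$ the \emph{length} of $E$ and $P_E(Y)=\sum_i c_{\lambda_i}Y^i$ its \emph{side polynomial}. We call $E$ a \emph{unit side} if $\phi(e)$ is a unit, where $e$ is a primitive vector of $\Z^2$ parallel to $E$.

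\begin{lemma}\label{le:irred}
The polynomial $P$ is absolutely irreducible in each of the following cases:
\begin{enumerate}
\item[(a)] $r=1$ and $s=0$;
\item[(b)] $a$ and $b$ are units and, in addition, $s=0$, or the two horizontal side polynomials are coprime, or $r=s=1$ and $\mu(P)\ge3$.
\end{enumerate}
\end{lemma}
\begin{proof}
The Newton polygon of a product is the Minkowski sum of those of the factors; see \cite{Gao}. In case (a) the sides have lengths $\gcd(a,n)$, $\gcd(b,n)$ and $\gcd(a-b,n)$, which have no common divisor. The summands of a triangle are homothetic to it, so there is no non-trivial decomposition.

In case (b) the left side has length $1$. Hence in a factorization one factor has the full height $n$, and the other is, up to a monomial, a polynomial in $Z^{(n,0)}$. The latter divides both the top and the bottom part of $P$, which settles the first two subcases. In the third, a non-trivial factorization would write $P$ as a product of two binomials whose Newton segments have length $1$. Such binomials define smooth curves, so $\mu(P)\le2$.
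\end{proof}

Suppose that $P$ is absolutely irreducible. Let $F/\F_q$ be its function field and $z^\lambda\in F^*$ the image of $Z^\lambda$. For a place $\fp$ of $F$ define the linear form
\[\omega_\fp(m)=\frac{\deg\fp}{n}\,v_\fp(z^{nm}),\qquad m\in\Z^2.\]
It takes integer values on $\Lambda$. If $\omega_\fp\ne0$, then its minimum on the support of $P$ is attained at least twice. So $\omega_\fp$ is an inner normal of a side $E$, and we say that $\fp$ \emph{lies over} $E$.

In suitable monomial coordinates $Y,Y'$ we have, up to a monomial factor,
\begin{equation}\label{eq:chart}
P=P_E(Y)+Y'Q,\qquad Q\in\F_q[Y^{\pm1},Y'].
\end{equation}
The places over $E$ are those centred at the points of \eqref{eq:chart} with $Y'=0$ and $Y\neq0$. Thus $\sum\deg\fp\cdot v_\fp(Y')=\deg P_E$, where the sum is over these places. Since $\Lambda$ has index $n$, this says that their forms $\omega_\fp$ add up to $\det(\vec e,\cdot)$, where $\vec e$ is the corresponding side of $\Delta$, oriented counterclockwise. For the bottom, right, top and left side, the value of this sum at $(i,j)$ is, respectively,
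\begin{equation}\label{eq:forms}
rj,\qquad (s-r)j-i,\qquad -sj,\qquad i.
\end{equation}

We call $P$ \emph{admissible} if it has Newton polygon $n\Delta$, is absolutely irreducible, and every $\omega_\fp$ takes integer values on $\Z^2$. The last condition holds for the places over $E$ in two situations.
\begin{itemize}
\item $E$ is a unit side. Then $\Z^2=\Lambda+\Z e$ and $\omega_\fp(e)=0$.
\item Only one place lies over $E$. Then \eqref{eq:forms} applies. This happens if $P_E$ is irreducible, and also if $P_E$ has a single root and \eqref{eq:chart} is smooth at the corresponding point.
\end{itemize}

\begin{theorem}\label{th:curve}
If $P$ is admissible, then $\kappa(S')\ge\mu(P)$ for every set $S'$ similar to $S$.
\end{theorem}
\begin{proof}
Multiplying $a$ and $b$ by a unit does not change $\Lambda$, so it is enough to treat $S'=S$. Let $F_n=\F_{q^n}F$ be the constant field extension, and extend $\sigma$ to the generator of $\mathrm{Gal}(F_n/F)$. Let $g$ be the genus. Degrees of divisors of $F_n$ and dimensions of Riemann--Roch spaces are taken over $\F_{q^n}$. We refer to \cite{Sti} for standard facts on function fields.

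\smallskip
\emph{Step 1: an action of $\Z^2$ on $F_n$.}
Choose a basis $m_1,m_2$ of $\Z^2$ such that $nm_1,m_2$ is a basis of $\Lambda$. Then $\phi(m_1)$ is a unit. At a place $\fp$ the extension $F_n/F$ is unramified of local degree $n/\gcd(n,\deg\fp)$. This number divides $v_\fp(z^{nm_1})$, because $\omega_\fp(m_1)$ is an integer. Hence $z^{nm_1}$ is a local norm everywhere. By the Hasse norm theorem for cyclic extensions of global fields \cite[\S9.6]{Tate}, it is the norm of some $\gamma\in F_n^*$.

The operators
\[x^{m_1}\colon\eta\mapsto\gamma\,\sigma^{\phi(m_1)}(\eta),\qquad x^{m_2}\colon\eta\mapsto z^{m_2}\eta\]
commute, so they define an action $m\mapsto x^m$ of $\Z^2$ on $F_n$. We have $x^m=\gamma_m\sigma^{\phi(m)}$ with $\gamma_m\in F_n^*$. For $\lambda\in\Lambda$, the operator $x^\lambda$ is multiplication by $z^\lambda$.

\smallskip
\emph{Step 2: a divisor adapted to the action.}
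Let $\Z^2$ act on the divisors of $F_n$ by $m\cdot D=\sigma^{\phi(m)}(D)-(\gamma_m)$. This action preserves the order of divisors, and $x^m\cL(D)=\cL(m\cdot D)$. Write $D_\fp$ for the part of $D$ above a place $\fp$ of $F$. The difference $\deg(m\cdot D)_\fp-\deg D_\fp$ does not depend on $D$, so it is additive in $m$. Evaluating it on $\Lambda$ gives
\begin{equation}\label{eq:deg}
\deg(m\cdot D)_\fp=\deg D_\fp-\omega_\fp(m).
\end{equation}

Now define $D$, starting from the zero divisor, by
\[D_\fp=\max\{(m\cdot0)_\fp\colon m\in\Z^2,\ \omega_\fp(m)\ge0\},\]
where maxima of divisors are taken coefficientwise. For $m$ in a fixed coset of $\Lambda$, the divisors $(m\cdot0)_\fp$ differ by multiples of the conorm of $\fp$, and the largest is the one with least $\omega_\fp(m)$. There are $n$ cosets, so the maximum exists and is zero for almost all $\fp$. By construction,
\begin{equation}\label{eq:mono}
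(m\cdot D)_\fp\le(m'\cdot D)_\fp\quad\text{whenever }\omega_\fp(m)\ge\omega_\fp(m').
\end{equation}
This property survives if we add to $D$ the conorm of a divisor of $F$. By the theorem of F.~K.~Schmidt, $F$ has a divisor of degree $1$. We may therefore assume that $\deg D=g$.

For a finite set $\Gamma\subset\Z^2$ put $D_\Gamma=\max_{m\in\Gamma}m\cdot D$. By \eqref{eq:deg} and \eqref{eq:mono},
\[\deg D_\Gamma=g-\sum_\fp\min_{m\in\Gamma}\omega_\fp(m).\]
The forms over a given side are positive multiples of each other, so the sum can be computed from the four forms \eqref{eq:forms}. Write $D_N$ for $D_\Gamma$ with $\Gamma=\{0,\dots,N\}\times\{0\}$, and $D_\Delta$ for $D_\Gamma$ with $\Gamma=\Delta\cap\Z^2$. We obtain
\[\deg D_N=g+N,\qquad\deg D_\Delta=g+r+s.\]

\smallskip
\emph{Step 3: the polynomial.}
As $\deg D=g$, there is a non-zero $\xi\in\cL(D)$. Put $\xi_i=x^{(i,0)}\xi$ for $i\ge0$. These functions are linearly independent over $\F_{q^n}$. Otherwise, applying $x^{(1,0)}$ repeatedly to a relation, we would find that they span a space of finite dimension. But this space contains $(z^{(n,0)})^l\xi$ for all $l\geq0$, and $z^{(n,0)}$ is not constant, since it vanishes over the left side.

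For large $N$ we have $\dim\cL(D_N)=N+1$, so $\xi_0,\dots,\xi_N$ is a basis of $\cL(D_N)$. Take a non-zero $\eta\in\cL(D)$ and write $\eta=\sum_{i\le j}c_i\xi_i$ with $c_j\ne0$. Then $x^{(N,0)}\eta$ lies in $\cL(D_N)$ and involves $\xi_{N+j}$, which forces $j=0$. Hence $\dim\cL(D)=1$, that is, $D$ is non-special. So is $D_\Delta\ge D$, and therefore $\dim\cL(D_\Delta)=r+s+1$.

This space contains the $r+s+2$ functions $x^m\xi$, $m\in\Delta\cap\Z^2$. They satisfy a non-trivial relation $\sum a_mx^m\xi=0$ with $a_m\in\F_{q^n}$. Put
\[f=\sum_{m\in\Delta\cap\Z^2}a_mX^{q^{\phi(m)}}.\]
This is a non-zero element of $\cC_S$.

\smallskip
\emph{Step 4: the kernel.}
Let $G$ be the conorm of the divisor $\sum\min_{\lambda\in\Lambda}v_\fp(z^\lambda-1)\,\fp$, where the sum is over the places centred at $\mathbf 1$. The multiplicity of a point is the sum of the orders of its branches \cite[Chapter 4]{HKT}, so $\deg G=\mu(P)$. At these places $\omega_\fp=0$. By \eqref{eq:mono}, all the divisors $m\cdot D$ and $D_N$ agree with $D$ on the support of $G$.

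Let $V_0$, respectively $V_1$, be the space of $\eta\in F_n$ for which $(\eta)+D$, respectively $(\eta)+D-G$, is non-negative on the support of $G$. Then $V=V_0/V_1$ has dimension $\mu(P)$ over $\F_{q^n}$. The operators $x^m$ preserve $V_0$ and $V_1$, and $\Lambda$ acts trivially on $V$. Hence $V$ is a left $\sL$-module, on which $cX^{q^{\phi(m)}}$ acts as $cx^m$.

For large $N$ the map $\cL(D_N)\to V$ is onto, because its kernel $\cL(D_N-G)$ has codimension $\deg G$. So $V$ is generated over $\sL$ by the class of $\xi$, which is annihilated by $f$. Thus $V$ is a quotient of
\[\sL/(\sL\circ f)\cong\mathrm{Hom}_{\F_q}(\ker f,\F_{q^n}).\]
Comparing dimensions over $\F_q$ gives $n\dim\ker f\ge n\mu(P)$.
\end{proof}

\subsection{Curves with a point of high multiplicity}
Let $\ell\colon\Lambda\to\Z$ be a surjective homomorphism, and call its fibres \emph{rows}. Choose monomials $U,W$ whose exponents form a basis of $\Lambda$ and on which $\ell$ takes the values $1,0$. Expand
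\begin{equation}\label{eq:expand}
P=\sum_{l\ge0}P_l(U)(W-1)^l.
\end{equation}
Then $\mu(P)\ge k$ if and only if $(U-1)^{k-l}$ divides $P_l$ for all $l<k$.

Let $I$ be a set of points of $\Lambda\cap n\Delta$ which contains no vertex and meets each row in consecutive points. Unless stated otherwise, $I$ is the set of interior points. For a given $k\geq3$ consider the conditions
\[(R_l)\qquad\text{there are $k+1-l$ consecutive rows, each with at least $l$ points of $I$.}\]
We say that $n\Delta$ is \emph{$k$-rich} if, for some $\ell$, one of the following holds:
\begin{enumerate}
\item[(A)] $(R_l)$ holds for $1\le l\le k$;
\item[(B)] $n\Delta$ extends over exactly $k+1$ rows, meets each of the two extreme rows only in a vertex, and $(R_l)$ holds for $2\le l\le k$.
\end{enumerate}

\begin{proposition}\label{prop:rich}
Suppose that $n\Delta$ is $k$-rich and that one of the following holds:
\begin{enumerate}
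\item[(i)] $r=1$, $s=0$, and $I$ is the set of interior points;
\item[(ii)] all sides are unit sides, and either $s=0$, or $s=1$ and $I$ is the set of interior points.
\end{enumerate}
Then $\kappa(S')\ge k$ for every set $S'$ similar to $S$.
\end{proposition}
\begin{proof}
Give the vertices the coefficient $1$, except that in case (B) the vertex in the highest row gets $(-1)^k$. If $I$ is the set of interior points, choose the other boundary coefficients so that all side polynomials are irreducible. This is possible because there are irreducible polynomials of any degree $d$ with prescribed non-zero first and last coefficients. Indeed, a fibre of the norm $\F_{q^d}^*\to\F_q^*$ has $1+q+\dots+q^{d-1}$ elements, which is more than the proper subfields contain together. For other choices of $I$, the remaining coefficients outside $I$ may be taken to be $0$.

We now adjust the coefficients on $I$ so that $P_0,P_1,\dots,P_{k-1}$ in turn acquire the required divisibility. Suppose that $P_0,\dots,P_{l-2}$ have it and that $(R_l)$ holds. For $k+1-l$ consecutive values of $i$ there is a polynomial $U^iW^{j_i}(W-1)^{l-1}$ supported on $I$. Adding a multiple of it does not change $P_0,\dots,P_{l-2}$, and adds a multiple of $U^i$ to $P_{l-1}$. These powers of $U$ span $\F_q[U^{\pm1}]/(U-1)^{k+1-l}$, so we can make $P_{l-1}$ divisible by $(U-1)^{k+1-l}$.

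In case (B) the step $l=1$ is done differently. By $(R_2)$ each of the $k-1$ inner rows meets $I$, so we can make $P_0$ equal to $(1-U)^k$ times a power of $U$.

The resulting polynomial has Newton polygon $n\Delta$ and $\mu(P)\ge k$. It is absolutely irreducible by Lemma \ref{le:irred}; note that for $s=1<r$ the horizontal side polynomials are irreducible of different degrees. Every side is a unit side or has an irreducible side polynomial. So $P$ is admissible, and Theorem \ref{th:curve} applies.
\end{proof}

When $a=1$ and $0<b<n$, our \emph{standard coordinates} are $\ell(i,j)=(i+bj)/n$, $U=Z^{(n,0)}$ and $W=Z^{(-b,1)}$. The monomial $U^iW^j$ then lies in row $i$. It is interior if and only if
\begin{equation}\label{eq:standard}
0<j<n\quad\text{and}\quad bj<ni<nr+(b+s-r)j.
\end{equation}

\section{Trinomials with large kernel}\label{sec:tri}

Let $\tau=\{t_0,t_1,t_2\}$ be a $3$-subset of $\Z_n$. A \emph{relation} of $\tau$ is a non-zero integer vector $(\lambda_0,\lambda_1,\lambda_2)$ with $\sum\lambda_i=0$ in $\Z$ and $\sum\lambda_it_i=0$ in $\Z_n$. Its \emph{size} is $\max|\lambda_i|$. Let $w(\tau)$ be the least size of a relation, and put $d(\tau)=\gcd(n,t_1-t_0,t_2-t_0)$.

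\begin{theorem}\label{th:tri}
Let $k\ge3$ and $n>\min\{(k-1)^3,2k^2\}$. If $d(\tau)=1$ and $w(\tau)\ge k$, then $\kappa(\tau)\ge k$.
\end{theorem}
\begin{proof}
By Lemma \ref{le:subfield}(a) we may assume that
\begin{equation}\label{eq:gcd}
\gcd(t_i-t_j,n)\le k-1\qquad\text{for }i\ne j.
\end{equation}
Take $a=t_1-t_0$, $b=t_2-t_0$, $r=1$ and $s=0$. The relations correspond to the non-zero vectors $(i,j)\in\Lambda$, with size $\max\{|i|,|j|,|i+j|\}$. Let $\lambda\in\Lambda$ have the least size $w=w(\tau)$. The real vectors of size less than $w$ form a hexagon of area $3w^2$, so Minkowski's theorem gives $3w^2\le4n$. Put
\[\delta:=n/w\ge\sqrt{3n}/2>k-1.\]

Use the rows defined by $\ell=\det(\lambda,\cdot)/n$. After renumbering them, the vertices of $n\Delta$ lie in rows $0$, $w_1$ and $w$. Here $w_1$, $w_2:=w-w_1$ and $w$ are the absolute values of the entries of the relation. If $w_1w_2=0$, then $w(t_i-t_j)=0$ for some $i\neq j$, so $\gcd(t_i-t_j,n)\ge\delta$, contrary to \eqref{eq:gcd}. Thus $0<w_1<w$.

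The triangle has area $n/2$ relative to $\Lambda$. Hence its section in row $w_1$ has length $\delta$, measured in units of $\lambda$. The section in row $i$ is longer than $l$ if
\begin{equation}\label{eq:interval}
lw_1/\delta<i<w-lw_2/\delta,
\end{equation}
and it then contains at least $l$ interior points.

\smallskip
\emph{Case 1: $k\ge4$, or $k=3$ and $n\ge17$.}
In this case $n>2k(k-1)$ and $n>(2k+1)^2/3$. In particular $\delta>k$, so row $w_1$ gives $(R_k)$.

Suppose first that $w\ge k+1$. We claim that
\begin{equation}\label{eq:claim}
(k-1)w^2<n(w-2).
\end{equation}
If $w>(4k+2)/3$, then $(k-1)w^2/n\le4(k-1)/3<w-2$. Otherwise $4\le w\le(4k+2)/3$. Since $w^2/(w-2)$ increases for $w\ge4$, we get $(k-1)w^2/(w-2)\le(2k+1)^2/3<n$. This proves \eqref{eq:claim}.

The interval \eqref{eq:interval} has length $w(1-l/\delta)$. The affine function
\[l\mapsto w(1-l/\delta)-(k+1-l)\]
is non-negative at $l=0$, and positive at $l=k-1$ by \eqref{eq:claim}. So for $1\le l\le k-1$ the interval contains at least $k+1-l$ integers, and (A) holds.

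Suppose next that $w=k$. Then $\delta>2(k-1)$, and the number of integers in \eqref{eq:interval} is
\[k-1-\lfloor lw_1/\delta\rfloor-\lfloor lw_2/\delta\rfloor.\]
For $l=2$ both floors vanish, since $w_1,w_2\le k-1$. For $3\le l<k$ their sum is less than $lk/(2k-2)\le l-1$, hence at most $l-2$. So (B) holds. In both subcases Proposition \ref{prop:rich} gives $\kappa(\tau)\ge k$.

\smallskip
\emph{Case 2: $k=3$ and $9\le n\le16$.}
Now $w\in\{3,4\}$, and $w=4$ requires $n\ge12$. If $w_1$ or $w_2$ equals $1$, then $\tau$ is similar to $\{0,1,w\}$. By \eqref{eq:gcd}, either $w=3$ and $n\in\{10,11,13,14,16\}$, or $w=4$ and $n\in\{13,14\}$.

Otherwise $w_1=w_2=2$. After relabelling, $t_0-2t_1+t_2$ has order $2$. By \eqref{eq:gcd} and $d(\tau)=1$, one of $t_1-t_0$ and $t_2-t_1$ is a unit. So $\tau$ is similar to $\{0,1,2+n/2\}$ with $n\in\{12,14,16\}$. The value $n=12$ violates \eqref{eq:gcd}, and for $n=14$ we have $3\cdot\{0,1,9\}+1=\{0,1,4\}$.

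The numbers of interior points in consecutive rows are as follows.
\[\begin{array}{c|c|c|c}
n&\text{set}&\text{rows}&\text{condition}\\\hline
11&\{0,1,3\}&3,2&\text{(B)}\\
13,14&\{0,1,3\}&4,2&\text{(B)}\\
16&\{0,1,3\}&5,2&\text{(B)}\\
13,14&\{0,1,4\}&3,2,1&\text{(A)}\\
16&\{0,1,10\}&2,3,2&\text{(A)}
\end{array}\]
The first four lines come from \eqref{eq:standard}. The last uses $a=1$, $b=10$ and $\ell=(i+2j)/8$; its rows are $\{(6,1),(2,3)\}$, $\{(12,2),(8,4),(4,6)\}$ and $\{(6,9),(2,11)\}$. Proposition \ref{prop:rich} covers all these cases.

There remains $\{0,1,3\}$ with $n=10$. In standard coordinates take
\[P=1+U(-1+4W-4W^2-2W^3)+U^2(-2W^5+5W^6)-U^3W^{10}.\]
In \eqref{eq:expand} we have $P_0=(1-U)^3$, $P_1=-10U(U-1)^2$ and $P_2=-5U(9U-2)(U-1)$. So $\mu(P)\ge3$. The bottom and left sides are unit sides. For the third side put $Y=UW^5$. Then
\[W^5P\equiv-Y(Y+1)^2+Y(4+5Y)W\pmod{W^2}.\]
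This curve is smooth at $(Y,W)=(-1,0)$ in every characteristic, so only one place lies over that side. Hence $P$ is admissible, and Theorem \ref{th:curve} completes the proof.
\end{proof}

\begin{corollary}\label{cor:short}
Let $k\ge3$ and $n>(k-1)^3$. If $|T|=k$ and $\cC_T$ is MRD, then $d(\tau)\,w(\tau)\le k-1$ for every $3$-subset $\tau$ of $T$.
\end{corollary}
\begin{proof}
Put $d=d(\tau)$ and write $\tau=t_0+d\tau'$ with $\tau'\subseteq\Z_{n/d}$. Then $d(\tau')=1$, and $\tau'$ has the same relations as $\tau$. Let $k'=\lceil k/d\rceil$, so that $d(k'-1)\le k-1$. Lemma \ref{le:subfield}(a) gives $2\le\kappa_{q^d,n/d}(\tau')<k'$. Moreover $n/d>(k'-1)^3$. Theorem \ref{th:tri}, applied over $\F_{q^d}$, yields $w(\tau)\le k'-1$.
\end{proof}

\begin{remark}
The arithmetic conditions of \cite{CMPZ} can be seen on the curves. For $n=8$ and $\{0,1,3\}$, the polynomial
\[1+U(-1+4W-6W^2)+U^2(-W^4+4W^5)-U^3W^8\]
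has multiplicity at least $3$ at $\mathbf 1$. Its only non-unit side has side polynomial $-(1+Y+Y^2)$, and it is admissible exactly when $q\not\equiv1\pmod3$.
\end{remark}

\section{Classifications}\label{sec:class}

\subsection{The $n>(k-1)^3$ case}
We need the following form of the solution of Graham's problem.

\begin{theorem}[\cite{BS}]\label{th:graham}
Let $A$ be a set of $N\geq2$ positive integers with greatest common divisor $1$. Suppose that $y/\gcd(y,y')\le N$ for all $y,y'\in A$. Then $A=\{1,\dots,N\}$, or $A=\{M/1,\dots,M/N\}$ with $M=\mathrm{lcm}(1,\dots,N)$, or $N=4$ and $A=\{2,3,4,6\}$.
\end{theorem}

For $N\ge5$ this is the main theorem of \cite{BS}. For $N\le4$ it is checked directly, as the ratio of a larger element to a smaller one lies in $\{4/3,3/2,2,3,4\}$.

\begin{theorem}\label{th:large}
Let $k\ge3$ and $n>(k-1)^3$. If $|T|=k$ and $\cC_T$ is MRD, then $T$ is a progression.
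\end{theorem}
\begin{proof}
Put $N=k-1$. For each $3$-subset $\tau$ of $T$ choose a relation $\lambda_\tau$ of least size, and regard it as a vector in $\Z^T$. Its size is at most $N/d(\tau)$ by Corollary \ref{cor:short}. Its three entries on $\tau$ are non-zero. Otherwise two elements of $T$ would satisfy $\gcd(t-t',n)\ge n/N>k$, contrary to Lemma \ref{le:subfield}(a).

\smallskip
\emph{Step 1: the relations in a $4$-subset $Q$ of $T$ have rank at most $2$.}
Let $d$ be the greatest common divisor of $n$ and the differences of $Q$. In the rank $3$ lattice of vectors of $\Z^Q$ with sum zero, those with $\sum\lambda_tt=0$ form a sublattice of index $n/d$. So the determinant of any three $\lambda_\tau$ with $\tau\subset Q$ is a multiple of $n/d$.

On the other hand, each such $\lambda_\tau$ is a sum of at most $N/d$ differences $e_t-e_{t'}$ of standard basis vectors. Any three such differences have determinant $0$ or $\pm1$ in this lattice. The determinant is therefore at most $(N/d)^3<n/d$ in absolute value, and it vanishes.

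\smallskip
\emph{Step 2: a model of $T$ in the integers.}
Fix distinct $\alpha,\beta\in T$. Define $y\in\mathbb Q^T$ by $y_\alpha=0$, $y_\beta=1$ and $\lambda_{\{\alpha,\beta,t\}}\cdot y=0$ for the other $t\in T$. Two different triples have linearly independent relations. By Step 1, if $y$ is orthogonal to two of the four relations in a $4$-subset, then it is orthogonal to all four. Apply this first to the sets $\{\alpha,\beta,t,t'\}$ and then to the sets $\{\alpha,t,t',t''\}$. We find that $y$ is orthogonal to every $\lambda_\tau$.

The numbers $y_t$ are distinct. Indeed, if $y_t=y_{t'}$, the relations of the triples containing $t$ and $t'$ would make $y$ constant. After an affine change, the $y_t$ form a set $\mathcal Y$ of $k$ integers with minimum $0$ and greatest common divisor $1$.

For $u<v<v'$ in $\mathcal Y$, the relation of the corresponding triple is a multiple of the primitive zero-sum vector orthogonal to $(u,v,v')$. That vector has size
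\begin{equation}\label{eq:primitive}
\frac{v'-u}{\gcd(v-u,v'-u)}\le N.
\end{equation}
Taking $u=0$, we see that Theorem \ref{th:graham} applies to $\mathcal Y\setminus\{0\}$. For $N\ge3$ its second alternative is impossible, because the triple $M/N,\,M/(N-1),\,M$ makes the left side of \eqref{eq:primitive} at least $(N-1)^2>N$. For $N=2$ the first two alternatives coincide. Hence $\mathcal Y=\{0,1,\dots,N\}$, or $N=4$ and $\mathcal Y=\{0,2,3,4,6\}$.

\smallskip
\emph{Step 3: back to $\Z_n$.}
Label the elements of $T$ as $t_j$, $j\in\mathcal Y$, and translate so that $t_0=0$. If the primitive vector of a triple has size greater than $N/2$, then it is itself a relation.

Let $\mathcal Y=\{0,\dots,N\}$. The triples $(0,1,j)$ give $t_j=jt_1$ for $j>N/2$, which suffices if $N=2$. If $N\ge3$, it follows that $t_N-t_{N-1}=t_1$. The triples $(j,N-1,N)$ then give $t_j=jt_1$ for $j<N/2$. If $j=N/2\geq2$, the triples $(0,1,j)$ and $(0,j,N-1)$ show that $t_j-jt_1$ is annihilated both by $2$ and by the odd number $N-1$. So $t_j=jt_1$ for all $j$. By Lemma \ref{le:subfield}(b), $t_1$ is a unit, and $T$ is a progression.

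Let $\mathcal Y=\{0,2,3,4,6\}$ and put $u=t_3-t_2$. The triples $(0,2,3)$ and $(0,2,6)$ give $t_2=2u$, $t_3=3u$ and $t_6=6u$. The triples $(0,3,4)$ and $(0,2,4)$ show that $t_4-4u$ is annihilated by $3$ and by $2$. Thus $T=u\cdot\{0,2,3,4,6\}$. Lemma \ref{le:subfield}(b) shows that $u$ is a unit and $\gcd(n,6)=1$. Take
\begin{equation}\label{eq:special}
a=2,\quad b=3,\quad r=3,\quad s=0,\quad\ell(i,j)=(2i+3j)/n.
\end{equation}
Then $S=\{0,2,3,4,6\}$ and all sides are unit sides. The sections of $n\Delta$ in rows $1,\dots,5$ have lengths $n/6$, $n/3$, $n/2$, $n/3$, $n/6$. As $n>64$, the triangle is $5$-rich. Proposition \ref{prop:rich} gives $\kappa(T)\ge5$, a contradiction.
\end{proof}

\subsection{The $n=10$ case}

\begin{proposition}\label{prop:10}
If $n=10$, $|T|\in\{4,5\}$ and $\cC_T$ is MRD, then $T$ is a progression.
\end{proposition}
\begin{proof}
Write $\Z_{10}=\Z_2\times\Z_5$. By Lemma \ref{le:subfield}(b), the elements of $T$ are distinct modulo $5$ and are split as evenly as possible by parity. If $|T|=5$, all such sets are similar, because the affine group of $\Z_5$ is $2$-transitive.

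If $|T|=4$, we may assume that the missing residue modulo $5$ is $0$. Parity then splits $\{1,2,3,4\}$ into two pairs. Multiplication by $2$ interchanges the splittings $12|34$ and $13|24$, which give progressions. The splitting $14|23$ gives the sets similar to $\{0,1,3,4\}$.

For the latter take $a=r=s=1$, $b=3$ and, in standard coordinates,
\[P=1+U(1-5W^2)+U^2(-5W^4+16W^5-5W^6)+U^3(W^{10}-5W^8)+U^4W^{10}.\]
The first four terms of \eqref{eq:expand} have coefficients
\[(U-1)^4,\quad10U(U-1)^3,\quad5U(9U-1)(U-1)^2,\quad40U^2(3U-1)(U-1),\]
so $\mu(P)\ge4$. All sides are unit sides, and $P$ is admissible by Lemma \ref{le:irred}(b). Theorem \ref{th:curve} gives $\kappa(T)\ge4$, so these codes are not MRD.
\end{proof}

\subsection{The $n=11$ case}

\begin{proposition}\label{prop:11}
If $n=11$, $|T|\in\{4,5\}$ and $\cC_T$ is MRD, then $T$ is a progression or a translate of $\pm\{1,3,4,5,9\}$.
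\end{proposition}
\begin{proof}
Put $k=|T|$ and count the $k(k-1)$ non-zero differences. Either some difference occurs at least $k-2$ times, or $T$ is an $(11,5,2)$-difference set. In the second case $3$ is a multiplier by Hall's multiplier theorem, and it fixes some translate of $T$ \cite[Chapter VI]{BJL}. That translate is $\pm\{1,3,4,5,9\}$.

In the first case, $T$ is similar to a union of at most two runs of consecutive residues. Up to translation and reflection, the sets with two runs are
\[\{0,1,2,c\},\quad\{0,1,c-1,c\},\quad\{0,1,2,3,c+1\},\quad\{0,1,2,c,c+1\}\qquad(c=4,5,6).\]
Multiplication by $2$ turns $\{0,1,5,6\}$ and $\{0,1,2,6,7\}$ into progressions. It turns $\{0,1,2,6\}$, $\{0,1,2,5,6\}$ and $\{0,1,2,3,7\}$ into translates of $\{0,1,2,4\}$, $\{0,1,2,3,5\}$ and $\{0,2,3,4,6\}$. Multiplication by $3$ turns $\{0,1,4,5\}$ into $\{0,1,3,4\}$. The following sets remain.
\[\begin{array}{c|c|c|c}
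S&(a,b,r,s)&\text{rows}&\text{condition}\\\hline
\{0,1,2,4\}&(1,4,2,0)&2,5,3&\text{(B)}\\
\{0,1,2,5\}&(1,5,2,0)&2,4,3,1&\text{(A)}\\
\{0,1,3,4\}&(1,3,1,1)&3,4,3&\text{(B)}\\
\{0,1,2,3,5\}&(1,5,3,0)&2,4,6,3&\text{(B)}\\
\{0,1,2,3,6\}&(1,6,3,0)&1,3,5,4,2&\text{(A)}\\
\{0,1,2,4,5\}&(1,4,2,1)&2,5,5,3&\text{(B)}\\
\{0,2,3,4,6\}&(2,3,3,0)&2,4,5,4,2&\text{(A)}
\end{array}\]
The first six lines count interior points by \eqref{eq:standard}. The last line uses \eqref{eq:special}, with $I$ consisting of all points of $\Lambda\cap n\Delta$ other than the vertices. In every line the polygon is $|S|$-rich and all its sides are unit sides. By Proposition \ref{prop:rich}, no set similar to one of these gives an MRD code.
\end{proof}

\subsection{The $n=12$ case}

\begin{proposition}\label{prop:12}
If $n=12$, $|T|\in\{4,5,6\}$ and $\cC_T$ is MRD, then $T$ is a progression.
\end{proposition}
\begin{proof}
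Apply Lemma \ref{le:subfield}(b) with $d=2,3,4,6$. Each parity class of $T$ has two or three elements, which are distinct modulo $3$ and split as $1+1$ or $2+1$ modulo $4$. Attach to each parity class a residue modulo $3$. For a class with two elements take the missing residue. For a class with three, take the residue of the element which is alone modulo $4$.

The similarities of $\Z_{12}=\Z_4\times\Z_3$ induce, independently, all permutations of $\Z_3$ and all permutations of $\Z_4$ preserving the partition $\{0,2\},\{1,3\}$. So the similarity class of $T$ is determined by $|T|$ and by whether the two attached residues coincide. For $|T|=4$ they cannot coincide, as $T$ meets every class modulo $3$; hence $T$ is a progression. For $|T|=5$ and $|T|=6$ there is one class besides the progressions, represented by $\{0,1,2,3,5\}$ and $\{0,2,3,4,5,7\}$ respectively.

The polynomials
\begin{align*}
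(Y^3-1)(Y^2+1)&=Y^5+Y^3-Y^2-1,\\
(Y^3-1)(Y^4-Y^2+1)&=Y^7-Y^5-Y^4+Y^3+Y^2-1
\end{align*}
divide $Y^{12}-1$. Substitute for $Y$ any generator $\sigma^u$ of the Galois group. By the normal basis theorem, the resulting maps have kernels of dimensions $5$ and $7$. This excludes both classes.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:main}}
By \cite[Theorem 2.2]{CMPZ} we may assume that $\cC=\cC_T$. Passing to the dual if necessary, we may assume that $|T|=h$. If $h\le2$, then $T$ is a progression by Lemma \ref{le:subfield}(a). If $h\ge3$ and $n>(h-1)^3$, apply Theorem \ref{th:large}. This includes $h=3$ for $n=10,11,12$. The other values of $h$ for these $n$ are covered by Propositions \ref{prop:10}, \ref{prop:11} and \ref{prop:12}.\qed

\section{Further results and open problems}\label{sec:further}

We first record an answer to \cite[Question 4.7]{CMPZ} for every $q$. For $q>5$, and in many cases with $q\le5$, that question was settled in \cite{BZ}.

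\begin{corollary}
Let $T\subseteq\{0,\dots,j\}$ be a set of $k\ge3$ integers which is not an arithmetic progression. If $n>\max\{(k-1)^3,2j\}$, then $\cC_T$ is not MRD for any $q$.
\end{corollary}
\begin{proof}
Otherwise, by Theorem \ref{th:large}, the elements of $T$ can be ordered so that $t_{i-1}-2t_i+t_{i+1}\equiv0\pmod n$. Since $n>2j$, these congruences are equalities.
\end{proof}

McGuire and Mueller \cite{MM} proved that $X^{q^k}-\beta X^q-\alpha X$ never splits completely over $\F_{q^n}$ if $n\le k(k-1)$ and $k\nmid n$; see also \cite{SZ}. Theorem \ref{th:tri} shows that their range is best possible up to a factor of about $2$.

\begin{corollary}
If $k\ge3$ and $n>2k^2$, then for every $q$ some polynomial $X^{q^k}-\beta X^q-\alpha X$ with $\alpha,\beta\in\F_{q^n}$ has $q^k$ roots in $\F_{q^n}$.
\end{corollary}
\begin{proof}
If $|i|,|j|<k$ and $n$ divides $i+kj$, then $i=j=0$. Hence $w(\{0,1,k\})\ge k$, and Theorem \ref{th:tri} applies. A non-zero element of $\cC_{\{0,1,k\}}$ with $q^k$ roots has degree $q^k$, so it can be made monic.
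\end{proof}

Theorem \ref{th:tri} needs only a quadratic bound on $n$. The cubic bound is used to make the relations of different triples compatible, in Step 1 of the proof of Theorem \ref{th:large}.

\begin{question}
Does Theorem \ref{th:large} hold for $n>ck^2$, with an absolute constant $c$?
\end{question}

The smallest case that we leave undecided comes, like the example with $n=7$, from a difference set of quadratic residues.

\begin{question}
Is there a prime power $q$ for which $\cC_{\{1,3,4,5,9\}}$ is an MRD code in $\F_q^{11\times11}$?
\end{question}

\end{document}
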